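# The spectrum of a centered Lipschitz kernel matrix, up to an optimal additive error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amini and Razaee proved that a Lipschitz kernel matrix of independent data satisfies $\|\mathbf K-\mathbb E\mathbf K\|=O(n)$ in every dimension. We determine this norm, and every eigenvalue of $\mathbf K-\mathbb E\mathbf K$, for each individual kernel. They agree with those of an explicit deterministic operator up to a dimension-free error $O(\sqrt n\log^\alpha n)$. Under a log-Sobolev inequality, $\alpha=1/2$ in general and $\alpha=1/4$ for identically distributed data. Under a Poincaré inequality the exponents are $1$ and $1/2$. All four exponents are optimal.

## 1. Results

Let $X_1,\dots,X_n\in\mathbb R^d$ be independent, with laws $P_1,\dots,P_n$. Let $K$ be a symmetric function with
$$|K(x,y)-K(x',y')|\le L(|x-x'|+|y-y'|),$$
and let $\mathbf K=(K(X_i,X_j))_{i,j\le n}$. We write $|\cdot|$ for Hilbert norms, $\|\cdot\|$ for operator norms, and $C,c$ for positive universal constants.

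The main theorem of Amini and Razaee [1, Theorem 1] concerns data in their classes $\mathrm{LC}(\mu_i,\Sigma_i,\omega)$. With $\sigma=\omega\max_i\|\Sigma_i\|^{1/2}$, it states that
$$\|\mathbf K-\mathbb E\mathbf K\|\le 2L\sigma\,(c^{-1/2}n+t\sqrt n)\quad\text{with probability at least }1-e^{-ct^2}.\tag{1}$$
For Gaussian data $c=1/2$. They also give one kernel for which the order $n$ is attained.

### 1.1 Statements

A law satisfies $\mathrm{PI}(\sigma)$ if $\operatorname{Var}f\le\sigma^2\mathbb E|\nabla f|^2$ for all smooth bounded Lipschitz $f$. It satisfies $\mathrm{LSI}(\sigma)$ if $\operatorname{Ent}f^2\le2\sigma^2\mathbb E|\nabla f|^2$ for all such $f$.

The laws in (1) satisfy $\mathrm{LSI}(\sigma)$, since they are Lipschitz images of Gaussian or strongly log-concave laws. (In case (b) of the definition of LC the supports are understood to be intervals, as the proof in [1] requires.)

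Put $k_{ij}=K-\iint K\,dP_i\,dP_j$. On $\mathcal H=\bigoplus_iL^2(P_i)$ define the self-adjoint Hilbert–Schmidt operator
$$(Tf)_i(x)=\sum_{j=1}^n\int k_{ij}(x,y)f_j(y)\,P_j(dy).$$
For i.i.d. data, its nonzero eigenvalues are $n$ times those of the usual integral operator of $K-\iint K$.

For a compact self-adjoint $A$, let $\lambda_k^+(A)$ be its $k$th largest positive eigenvalue, or $0$ if there is none. Set
$$\delta(A,B)=\sup_k\max_\pm|\lambda_k^+(\pm A)-\lambda_k^+(\pm B)|.$$
Then $\big|\|A\|-\|B\|\big|\le\delta(A,B)$. If $A$ and $B$ act on the same space, Weyl's inequality gives $\delta(A,B)\le\|A-B\|$.

Finally, let $w_n=(\log en)^\alpha$, with $\alpha$ given by the table.

| every $P_i$ satisfies | general case | i.i.d. case |
|---|---|---|
| $\mathrm{LSI}(\sigma)$ | $1/2$ | $1/4$ |
| $\mathrm{PI}(\sigma)$ | $1$ | $1/2$ |

**Theorem 1.** In each of the four cases, for all $n,d$ and $t\ge0$,
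$$\Big|\,\|\mathbf K-\mathbb E\mathbf K\|-\|T\|\,\Big|\le\delta(\mathbf K-\mathbb E\mathbf K,T)\le CL\sigma\sqrt n\,(w_n+t)$$
with probability at least $1-e^{-t^2}$ under LSI, and at least $1-e^{-t}$ under PI. Moreover, $\|T\|\le\frac2{\sqrt3}L\sigma n$.

**Theorem 2 (optimality).** In each of the four cases there are laws and kernels, depending on $n$, with $L\le5$ and $\sigma\le2$, such that
$$\|\mathbf K-\mathbb E\mathbf K\|\ge\|T\|+c\sqrt n\,w_n$$
with probability tending to one. The laws are Gaussian in the LSI cases and log-concave in the PI cases.

Theorem 1 implies (1), up to the values of the universal constants, and can be much stronger. For example, let the data be uniform on the sphere of radius $\sqrt d$, $d\ge3$, so that $\sigma^2=d/(d-1)$. Let $K$ be any $L$-Lipschitz function of $|x-y|$. Then $\|T\|_{\rm HS}\le L\sigma n$, and by rotation invariance each nonzero eigenvalue of $T$ has multiplicity at least $d$. The leading term is therefore at most $Ln/\sqrt{d-1}$.

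The PI cases cover all log-concave data. Indeed, by the recent proof of the Kannan–Lovász–Simonovits conjecture [2, Theorem 1.1], a log-concave law with covariance $\Sigma$ satisfies $\mathrm{PI}(C\|\Sigma\|^{1/2})$. Our proofs do not use that result.

The main tool is the following deviation inequality.

**Theorem 3.** Let $\sigma=1$. Let $F_i$ be $\rho$-Lipschitz maps from $\mathbb R^d$ to a separable Hilbert space, with $\mathbb E|F_i(X_i)|^2\le\rho^2$. In the i.i.d. cases, assume also that $F_i=F$ and that, for some one-dimensional subspace $\ell$,
$$n\,\mathbb E\big(\operatorname{dist}(F(X_1),\ell)-\rho\big)_+^2\le\rho^2.\tag{2}$$
Then $\mathbb EZ\le C\rho\,w_n$, where
$$Z=\sup_{|u|=1}\bigg|\Big(\sum_i\langle F_i(X_i),u\rangle^2\Big)^{1/2}-\Big(\sum_i\mathbb E\langle F_i(X_i),u\rangle^2\Big)^{1/2}\bigg|.$$

### 1.2 Previous results and what is new

The strongest related results I know are the following.

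* **Norms.** For i.i.d. data, Kaushik, Romberg and Muthukumar [3] bound the expected norm of a kernel matrix from above and below, with multiplicative logarithmic losses. Their method is sharpened in [4] and [5]. For i.i.d. data and kernels with zero conditional means, subject to a tail condition on the columns, [5, §3.2] yields upper bounds that in our notation read $C(\|T\|+L\sigma\sqrt{n\log n})$.
* **Eigenvalues.** Convergence to the spectrum of the integral operator is due to Koltchinskii and Giné [6]. For i.i.d. data and bounded positive semidefinite kernels the error is $O(\sqrt n)$ [7], but centered kernels are in general indefinite. For uniform sampling from bounded indefinite matrices, Swartworth and Woodruff [9], improving [8], obtain a sample size corresponding to error $\sqrt n\log n$. For the related squared-norm sampling model, [10] obtains the optimal sample size, corresponding to $\sqrt{n\log n}$.

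Theorem 1 is two-sided, has leading constant exactly one, and covers the whole spectrum. It needs no boundedness, positivity, degeneracy or identical distribution, and its remainder is optimal over each of the four classes. In the i.i.d. LSI case the remainder is below the $\sqrt{n\log n}$ scale of the bounds above.

The standard route to Theorem 3, truncation followed by the matrix Bernstein inequality, gives only $\alpha=1$ under LSI and $\alpha=3/2$ under PI. We replace it with a new trace inequality, Lemma 6.

I borrow the splitting into large and small eigenvalues from [8, 9], and the two-stage decoupling from [3, 5]. The use of $e^x-1-x$ to remove the ambient dimension is from Minsker [11]. The iteration in Lemma 4 goes back to Gromov and Milman.

### 1.3 Standard facts

We use the following facts from [12]. LSI implies PI, and both tensorize. If $f$ is $1$-Lipschitz, then $\operatorname{Var}f\le\sigma^2$. Also $\mathbb P(|f-\mathbb Ef|>C\sigma t)$ is at most $2e^{-t}$ under PI and at most $2e^{-t^2}$ under LSI. In particular,
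$$\mathbb P(f\le a)\ge\tfrac12\quad\Longrightarrow\quad\mathbb Ef\le a+2\sigma.\tag{3}$$

## 2. A trace inequality

Let $f$ be $M$-Lipschitz, $p(a)=\mathbb P(f(X)\ge a)$, and $h>0$. Then
$$p(a+h)\le\frac{2M^2}{h^2}\,p(a)\quad\text{under PI(1), if }p(a)\le\tfrac12,\tag{4}$$
$$p(a+h)\le\frac{2M^2}{h^2\log(1/p(a))}\,p(a)\quad\text{under LSI(1).}\tag{5}$$
To see this, apply PI or LSI to mollifications of $u=\min\{(f-a)_+,h\}$. In the limit their energy is at most $M^2p(a)$, while $\mathbb Eu^2\ge h^2p(a+h)$. Since $u$ vanishes outside an event of probability $p(a)$, Cauchy–Schwarz gives $\operatorname{Var}u\ge(1-p(a))\mathbb Eu^2$, and Jensen gives $\operatorname{Ent}u^2\ge\log(1/p(a))\mathbb Eu^2$.

In this section $\xi=F(X)$ is a finite-dimensional random vector of one of three types, where $b\ge1$.

* **(A)** $X$ satisfies LSI(1), $F$ is $1$-Lipschitz, and $\mathbb E|\xi|^2\le1$.
* **(B)** $X$ satisfies PI(1), $F$ is $b^{-1}$-Lipschitz, $|F|\le b$, and $\mathbb E|\xi|^2\le1$.
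* **(C)** $X$ satisfies LSI(1), $F$ is $b$-Lipschitz, and $|F|\le b$.

**Lemma 4.** Let $\|B\|\le1$, $a>0$ and $p(a)=\mathbb P(|B\xi|\ge a)$. Let $s\ge0$ be an integer.

(i) We have $p(a+3s/\sqrt m)\le e^{-s}p(a)$ in each of these situations:

* type (A), with $m\ge1$ and $p(a)\le e^{-m}$;
* type (B), with $m=b^2$ and $p(a)\le1/2$;
* type (C), with $m=b^2$ and $p(a)\le e^{-b^4}$.

(ii) We have $p(a+6\sqrt s)\le e^{-s}p(a)$, provided $p(a)\le e^{-1}$ for types (A) and (B), or $p(a)\le e^{-b^4}$ for type (C).

*Proof.* In each situation of (i), (4) or (5) gives $p(a+h)\le2p(a)/(mh^2)$. Take $h=3/\sqrt m$ and iterate.

For (ii) in type (A), take single steps with $m=1,\dots,s$, and use $\sum_{m\le s}3/\sqrt m\le6\sqrt s$. In the other types, (ii) follows from (i) if $s\le b^2$, and the probability is zero if $s>b^2$. ∎

**Lemma 5.** Let $y_l=|Q_l\xi|$, $l\ge0$, where the $Q_l$ are projections onto mutually orthogonal subspaces. Put
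$$\eta=\sum_le^{-2l}\,\mathbb Ey_l^2,\qquad g_j=\sum_l\frac{y_l^2}{j+l}.$$
For type (C), assume $\eta\le e^{-2b^4}$. Then $\mathbb E[y_0^2g_j^{j-1}]\le C^j\eta$ for all integers $j\ge1$.

*Proof.* We may assume $\eta>0$. We first show that
$$\mathbb P(g_1\ge441)\le8\eta.\tag{6}$$
For type (A) this is trivial unless $\eta\le e^{-2}$, and then we put $m=\frac12\log(1/\eta)\ge1$. For the other types put $m=b^2$.

Let $f_r=(\sum_{l<r}y_l^2)^{1/2}$. Markov's inequality gives $\mathbb P(f_r\ge2)\le e^{2r}\eta$. For $1\le r\le m/2$, this probability is at most $e^{-m}$ in type (A) and at most $e^{-b^4}$ in type (C). In type (B) it is at most $1/4$, because $\mathbb E|\xi|^2\le1$. Lemma 4(i) with $s=3r$ therefore gives
$$\mathbb P(f_r\ge2+9r/\sqrt m)\le e^{-r}\eta,\qquad1\le r\le m/2.$$
Also $\mathbb P(|\xi|\ge13\sqrt m)\le\eta$. For type (A) this is Lemma 4(ii) with $a=2$ and $s=\lceil2m\rceil$. For the other types the probability is zero. Hence, outside an event of probability $2\eta$,
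$$g_1=\sum_{r\ge1}\frac{f_r^2}{r(r+1)}\le\sum_{r\le m/2}\frac{8+162r^2/m}{r(r+1)}+169m\cdot\frac2m\le427.$$
This proves (6), with $2\eta$ on the right for type (C).

Now $f=\sqrt{jg_j}$ has the form $|B\xi|$ with $\|B\|\le1$, and $y_0\le f$. Put $a=21\sqrt j$. Then $\mathbb P(f\ge a)\le\mathbb P(g_1\ge441)$. This is at most $1/441$ for types (A) and (B), and at most $2\eta\le e^{-b^4}$ for type (C). Lemma 4(ii) and (6) give
$$\mathbb E[f^{2j};f\ge a]\le8\eta\sum_{s\ge0}e^{-s}\big(21\sqrt j+6\sqrt{s+1}\big)^{2j}\le(Cj)^j\eta.$$
Finally, $\mathbb E[y_0^2g_j^{j-1}]\le441^{j-1}\mathbb Ey_0^2+j^{1-j}\,\mathbb E[f^{2j};f\ge a]$, and $\mathbb Ey_0^2\le\eta$. ∎

**Lemma 6.** There is a universal $\kappa\ge1$ with the following property. Let $A$ be a symmetric matrix, $\Gamma=\mathbb E\xi\xi^\top$, and $|\theta|\le1/\kappa$. For types (A) and (B),
$$\mathbb E\operatorname{tr}e^{A+\theta\xi\xi^\top}\le\operatorname{tr}e^{A+(\theta+\kappa\theta^2)\Gamma}.$$
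For type (C) the same holds with $\theta^2e^{3b^4}$ added on the right, provided $\operatorname{tr}\big(\Gamma\,1_{(0,\infty)}(A)\big)\le b^2e^{-3b^4}$.

*Proof.* The $\theta$-derivative of $\operatorname{tr}e^{A+\theta\xi\xi^\top}$ is $\langle\xi,e^{A+\theta\xi\xi^\top}\xi\rangle$. Expanding this in its Dyson series and integrating gives
$$\operatorname{tr}e^{A+\theta\xi\xi^\top}=\operatorname{tr}e^A+\sum_{j\ge1}\frac{\theta^j}jI_j,\qquad I_j=\int_{\Delta_j}\prod_{q=1}^j\langle\xi,e^{s_qA}\xi\rangle\,ds.$$
Here $\Delta_j=\{s\ge0:\sum s_q=1\}$ carries the measure $ds_1\cdots ds_{j-1}$, of mass $1/(j-1)!$.

For $k\in\mathbb Z$ let $z_k=|1_{(k-1,k]}(A)\xi|$. Then $\langle\xi,e^{sA}\xi\rangle\le\sum_ke^{sk}z_k^2$ for $s\ge0$. Insert this in $I_j$ and expand the product. In each term, single out a position carrying the largest index $k$, and write the other indices as $k-l_1,\dots,k-l_{j-1}$. The integral in that term is
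$$e^k\int_{s_1+\dots+s_{j-1}\le1}e^{-\sum s_ql_q}\,ds\le e^{k+j}\int_{\mathbb R_+^{j-1}}e^{-\sum s_q(j+l_q)}\,ds=e^{k+j}\prod_{q<j}\frac1{j+l_q}.$$
Therefore
$$I_j\le je^j\sum_ke^kz_k^2\Big(\sum_{l\ge0}\frac{z_{k-l}^2}{j+l}\Big)^{j-1}.$$

For each $k$, apply Lemma 5 with $y_l=z_{k-l}$ and $\eta_k=\sum_le^{-2l}\mathbb Ez_{k-l}^2$. Since
$$\sum_ke^k\eta_k=\sum_{l\ge0}e^{-l}\sum_ke^k\,\mathbb Ez_k^2\le C\operatorname{tr}(e^A\Gamma),$$
we get $\mathbb EI_j\le jC_1^j\operatorname{tr}(e^A\Gamma)$ for a universal $C_1\ge1$. Also $\mathbb EI_1=\operatorname{tr}(e^A\Gamma)$. With $\kappa=2C_1^2$, the series converges absolutely in expectation, and
$$\mathbb E\operatorname{tr}e^{A+\theta\xi\xi^\top}\le\operatorname{tr}e^A+(\theta+\kappa\theta^2)\operatorname{tr}(e^A\Gamma).$$
Convexity of $\operatorname{tr}\exp$ completes the proof for types (A) and (B).

For type (C), Lemma 5 applies whenever $k>2b^4$, because then
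$$\eta_k\le b^2e^{-3b^4}+b^2e^{-2k}\le2b^2e^{-3b^4}\le e^{-2b^4}.$$
The terms whose largest index is at most $2b^4$ contribute at most $e^{2b^4}b^{2j}/(j-1)!$ to $I_j$. Over all $j\ge2$, they contribute at most $\theta^2e^{2b^4+b^2}\le\theta^2e^{3b^4}$ to the series. ∎

## 3. Proof of Theorem 3

Scale so that $\rho=1$. Projecting onto increasing finite-dimensional subspaces (containing $\ell$ in the i.i.d. cases) preserves the hypotheses. By monotone convergence we may therefore assume finite dimension. By the triangle inequality,
$$\text{replacing }F_i\text{ by }\bar F_i\text{ with }\textstyle\sum_i\mathbb E|F_i-\bar F_i|^2\le1\text{ changes }\mathbb EZ\text{ by at most }2.\tag{7}$$

For the vectors $\xi_i$ under discussion, write $S=\sum\xi_i\xi_i^\top$ and $\Sigma=\mathbb ES$. For a unit vector $u$, write $\hat\beta=\langle u,Su\rangle^{1/2}$ and $\beta=\langle u,\Sigma u\rangle^{1/2}\le\sqrt n$. Let $\varphi(x)=e^x-1-x$. Then $\varphi\ge0$, and $\varphi(x)\ge e^x/2$ for $x\ge2$.

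### Step 1. Independent vectors of type (A) or (B)

We show that $\mathbb EZ\le C\sqrt{\log en}$.

Let $W=\theta(S-\Sigma)-\kappa\theta^2\Sigma$ with $|\theta|\le1/\kappa$. Applying Lemma 6 conditionally $n$ times gives $\mathbb E\operatorname{tr}e^W\le\operatorname{tr}I$. Hence $\mathbb E\operatorname{tr}\varphi(W)\le\kappa\theta^2\operatorname{tr}\Sigma\le n$, and $\mathbb P(\lambda_{\max}(W)\ge s)\le2ne^{-s}$ for $s\ge2$.

Use this for $\theta=\pm1/(\kappa q)$, $q=1,\dots,n$, and put $v=\sqrt{\kappa s}$. With probability at least $1-4n^2e^{-s}$,
$$|\hat\beta^2-\beta^2|\le\beta^2/q+v^2q\quad\text{for all unit }u\text{ and all }q\le n.$$
The choice $q=\max\{1,\lceil\beta/v\rceil\}$ gives $|\hat\beta^2-\beta^2|\le2\beta v+v^2$, and hence $|\hat\beta-\beta|\le3v$. Integrating over $s$ proves the claim. This settles the general LSI case.

### Step 2. The general PI case

Let $\bar F_i$ be the metric projection of $F_i$ onto the centered ball of radius $R=C\log en$. Exponential concentration of $|F_i(X_i)|$ shows that (7) applies. The vectors $\bar F_i(X_i)/\sqrt R$ have type (B) with $b=\sqrt R$. By Step 1, $\mathbb EZ\le2+C\sqrt{R\log en}\le C\log en$.

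### Step 3. Bounded i.i.d. vectors

**Claim.** In either i.i.d. case, let $\zeta_i=F(X_i)$, where $F$ is $1$-Lipschitz and $|F|\le1$. Let $\Gamma=\mathbb E\zeta_1\zeta_1^\top$, and suppose $n\|\Gamma\|\le\tau^2$ with $\tau\ge w_n$. Then, with probability at least $3/4$,
$$\Big\|\sum_i(\zeta_i\zeta_i^\top-\Gamma)\Big\|\le Cw_n\tau.$$

The norm is at most $Z(2\tau+Z)$, so under PI the claim follows from Step 1 with $b=1$.

Now assume LSI. Fix a sign $\varepsilon$, and put
$$N=n/\tau^2,\qquad U_t=\varepsilon\tau^{-1}\sum_{i\le t}(\zeta_i\zeta_i^\top-\Gamma).$$
Note that $\operatorname{tr}\Gamma\le1$ and $\|\Gamma\|\le1/N$. Let $\mathcal E(b,s)$ be the event that, for every $t\le n$, the matrix $U_t$ has at most $Ne^{-3b^4}$ eigenvalues above $s$. We show that, for $2\le b\le\tau$ and $s\ge0$,
$$\mathbb P\big(\mathcal E(b,s)\setminus\mathcal E(2b,s+56\kappa b)\big)\le e^{-b^4}.\tag{8}$$

The vectors $b\zeta_i$ have type (C). Put $\theta=\varepsilon b/(\kappa\tau)$, $a=b^3(s+1)/\kappa$, and
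$$W_t=\sum_{i\le t}\big[\theta b^2\zeta_i\zeta_i^\top-(\theta+\kappa\theta^2)b^2\Gamma\big]=\frac{b^3}\kappa U_t-\frac{tb^4}{\kappa\tau^2}\Gamma,\qquad\Psi_t=e^{-a}\operatorname{tr}\varphi(W_t).$$

Suppose that $U_t$ has at most $Ne^{-3b^4}$ eigenvalues above $s$. The matrix
$$A=W_t-aI-(\theta+\kappa\theta^2)b^2\Gamma\preceq\frac{b^3}\kappa(U_t-sI)$$
then has at most that many positive eigenvalues. Thus $\operatorname{tr}\big(b^2\Gamma\,1_{(0,\infty)}(A)\big)\le b^2e^{-3b^4}$, and Lemma 6 gives
$$\mathbb E[\Psi_{t+1}-\Psi_t\mid X_1,\dots,X_t]\le\theta^2e^{3b^4}+\kappa\theta^2b^2\le\tau^{-2}e^{4b^4}.$$

Stop at the first time when the eigenvalue condition fails, or $\Psi_t\ge Ne^{5b^4}$, or $t=n$. The stopped value of $\Psi$ is nonnegative and has mean at most $Ne^{4b^4}$. So on $\mathcal E(b,s)$, outside an event of probability $e^{-b^4}$, we have $\Psi_t<Ne^{5b^4}$ for all $t$.

Next,
$$W_t-aI\succeq\frac{b^3}\kappa\big(U_t-(s+1)I\big)-b^4I.$$
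If $U_t$ has $r$ eigenvalues above $s+56\kappa b$, then $W_t-aI$ has at least $r$ eigenvalues above $54b^4$, so $\Psi_t\ge re^{54b^4}/2$. Hence $r\le2Ne^{-49b^4}\le Ne^{-3(2b)^4}$. This proves (8).

By Doob's inequality, $\mathbb E\max_t\|U_t\|_{\rm HS}^2\le4N$. So $\mathcal E(2,s_0)$ has probability at least $0.99$ for a universal $s_0$. Apply (8) successively for all $b\in\{2,4,8,\dots\}$ with $b\le w_n$. With probability at least $0.98$, the event $\mathcal E(b_*,s_*)$ holds for some $b_*>w_n$ and $s_*\le s_0+112\kappa w_n$.

Since $w_n^4=\log en$, we have $Ne^{-3b_*^4}<1$. Thus $\lambda_{\max}(U_n)\le s_*$. Taking both signs proves the claim.

### Step 4. The i.i.d. cases

Replace $F$ by its metric projection onto the convex set $\{y:\operatorname{dist}(y,\ell)\le1\}$. This increases neither the norm nor the Lipschitz constant, and (7) applies by (2).

For $0\le q\le\lceil\log_2n\rceil$, put $\tau=2^qw_n$. Let $Z_q$ be the supremum of $|\hat\beta-\beta|$ over unit vectors with $\tau/2<\beta\le\tau$, omitting the lower restriction when $q=0$. An empty supremum is zero. Then $Z=\max_qZ_q$.

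Let $B=\tau(\tau^2I+\Sigma)^{-1/2}$. Then $\|B\|\le1$ and $B\Sigma B\preceq\tau^2I$. For the unit vectors in question $|B^{-1}u|^2\le2$, so
$$|\hat\beta^2-\beta^2|\le2\|B(S-\Sigma)B\|.\tag{9}$$

Write $BF=\gamma v+\zeta$, where the unit vector $v$ spans $B\ell$ and $\zeta\perp v$. Both $\gamma$ and $\zeta$ are $1$-Lipschitz, and $|\zeta|=\operatorname{dist}(BF,B\ell)\le1$. Step 3 therefore applies to the block of $B(S-\Sigma)B$ on $v^\perp$.

We also have $\mathbb E\gamma^2\le\min\{1,\tau^2/n\}$, and PI applied to $\gamma^2$ gives $\mathbb E\gamma^4\le5\mathbb E\gamma^2$. So the remaining blocks have expected squared Hilbert–Schmidt norm at most
$$n\big(\mathbb E\gamma^4+2\mathbb E[\gamma^2|\zeta|^2]\big)\le7\tau^2.$$

Hence $\|B(S-\Sigma)B\|\le Cw_n\tau$ with probability at least $1/2$. On that event (9) gives $Z_q\le Cw_n$: divide by $\beta>\tau/2$ if $q\ge1$, and take a square root if $q=0$.

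Each $Z_q$ is a $1$-Lipschitz function of $(X_1,\dots,X_n)$. By (3), exponential concentration and a union bound,
$$\mathbb EZ\le Cw_n+C\log(2+\log n)\le Cw_n.\qquad∎$$

## 4. Proof of Theorem 1

We need one deterministic lemma.

**Lemma 7.** Let $D>0$, and let $\Lambda$ be a symmetric matrix whose eigenvalues all exceed $4D$ in absolute value. Let $V$ be a linear map with $\big||Vu|-|u|\big|\le D|\Lambda^{-1}u|$ for all $u$. Then $\delta(V\Lambda V^*,\Lambda)\le8D$.

*Proof.* The matrix $Q=V^*V$ is positive definite. The nonzero eigenvalues of $V\Lambda V^*$ are those of $\hat\Lambda=Q^{1/2}\Lambda Q^{1/2}$. Let $N(\tau)$ and $\hat N(\tau)$ count the eigenvalues of $\Lambda$ and $\hat\Lambda$ above $\tau$. Let $\nu$ be their common number of negative eigenvalues.

Fix $\tau\ge2D$. By Sylvester's law of inertia,
$$Q-\tau\Lambda^{-1}=Q^{1/2}(I-\tau\hat\Lambda^{-1})Q^{1/2}$$
has exactly $\nu+\hat N(\tau)$ positive eigenvalues. The hypothesis gives
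$$\big||Vu|^2-|u|^2\big|\le2D|u||\Lambda^{-1}u|+D^2|\Lambda^{-1}u|^2\le\frac D\tau|u|^2+2D\tau|\Lambda^{-1}u|^2.$$
Thus $h_-(\Lambda)\preceq Q-\tau\Lambda^{-1}\preceq h_+(\Lambda)$, where
$$h_\pm(\lambda)=1-\frac\tau\lambda\pm\Big(\frac D\tau+\frac{2D\tau}{\lambda^2}\Big).$$
These functions have the following signs.

* If $\lambda<-4D$, then $h_-(\lambda)>0$.
* If $\lambda>\tau+6D$, then $\lambda h_-(\lambda)\ge(\lambda-\tau)/2-3D>0$.
* If $4D<\lambda\le\tau-6D$, then $\lambda h_+(\lambda)\le3D-(\tau-\lambda)/2\le0$.

Counting positive eigenvalues gives
$$N(\tau+6D)\le\hat N(\tau)\le N((\tau-6D)_+).$$
Taking $\tau=\lambda_k^+(\Lambda)+6D$ shows that $\lambda_k^+(\hat\Lambda)\le\lambda_k^+(\Lambda)+6D$. Taking $\tau=\max\{\lambda_k^+(\hat\Lambda),2D\}$ shows that $\lambda_k^+(\Lambda)\le\lambda_k^+(\hat\Lambda)+8D$. The same argument applies to $-\Lambda$. ∎

**Setup.** Scale so that $\sigma=1$ and $L=n^{-1/2}$. By PI, $\iint k_{ij}^2\,dP_i\,dP_j\le2/n$. Define
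$$F_i(x)=(k_{ij}(x,\cdot))_{j\le n}\in\mathcal H.$$
This map is $1$-Lipschitz, $\mathbb E|F_i(X_i)|^2\le2$, and $\langle F_i(x),f\rangle=(Tf)_i(x)$.

In the i.i.d. cases we drop the indices. Put $g(x)=\int k(x,y)P(dy)$ and $\mathbf 1=(1,\dots,1)\in\mathcal H$. Then PI in the variable $y$ gives
$$|F(x)-g(x)\mathbf 1|\le1\quad\text{for all }x.\tag{10}$$

Define $G:\mathcal H\to\mathbb R^n$ by $(Gf)_i=\langle F_i(X_i),f\rangle$, and let $Z=\sup_{|f|=1}\big||Gf|-|Tf|\big|$. Theorem 3 gives $\mathbb EZ\le D/4$, where $D=C_0w_n$ for a universal $C_0\ge1$.

Let $\Pi$ be the spectral projection of $T$ onto $\{|\lambda|>4D\}$, which has finite rank. Let $J$ be the inverse of $T$ on the range of $\Pi$, extended by zero. Then
$$\|J\|\le\frac1{4D},\qquad\|GJ\|\le1+\frac Z{4D},\qquad\|G(I-\Pi)\|\le4D+Z.\tag{11}$$

**Large eigenvalues.** The event $\{Z\le D\}$ has probability at least $3/4$. On it, Lemma 7 applies to $\Lambda=T|_{\Pi\mathcal H}$ and $V=GJ|_{\Pi\mathcal H}$. Since $V\Lambda V^*=GJG^*$ and $\delta(\Lambda,T)\le4D$,
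$$\delta(GJG^*,T)\le12D.\tag{12}$$

We next prove that
$$\mathbb E\|\mathbf K-\mathbb E\mathbf K-GJG^*\|\le Cw_n.\tag{13}$$

**The diagonal in (13).** Since $\operatorname{Var}K(X_i,X_i)\le4/n$, the diagonal of $\mathbf K-\mathbb E\mathbf K$ has expected norm at most $2$.

The $i$th diagonal entry of $GJG^*$ is $\langle F_i(X_i),JF_i(X_i)\rangle$. In the two general cases, concentration gives $\mathbb E\max_i|F_i(X_i)|^2\le Cw_n^2$, which suffices by (11).

In the i.i.d. cases, let $R=\log en$ and $\Pi_1=1_{[-R^2,R^2]}(T)$. Then
$$|\langle F,JF\rangle|\le\frac{|\Pi_1F|^2}{4D}+\frac{|F|^2}{R^2},\qquad\mathbb E\max_i|F(X_i)|^2\le CR^2.$$
Let $v=\Pi_1\mathbf 1/|\Pi_1\mathbf 1|$, or $v=0$ if $\Pi_1\mathbf 1=0$, and let $\gamma=\langle F,v\rangle$. By (10), $|\Pi_1F|^2\le1+\gamma^2$.

We have $\mathbb E\gamma^2\le2$ and $n\mathbb E\gamma^2=|Tv|^2\le R^4$. Hence $\mathbb P(|\gamma|\ge2)\le\min\{1/2,R^4/n\}$. Iterating (4) with $h=3$ gives $\mathbb P(\max_i|\gamma(X_i)|\ge2+3s)\le R^4e^{-s}$ for integers $s\ge0$. Therefore
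$$\mathbb E\max_i\gamma(X_i)^2\le C(1+\log R)^2\le Cw_n^2.$$
In all cases the diagonal contributes at most $Cw_n$.

**The off-diagonal part of (13).** Call this matrix $\mathbf N$. It equals four times the average, over all $\mathcal I\subseteq\{1,\dots,n\}$, of its blocks $\mathbf N_{\mathcal I,\mathcal I^c}$ padded with zeros. It is therefore enough to bound $\mathbb E\|\mathbf N_{\mathcal I,\mathcal I^c}\|$ for a fixed $\mathcal I$.

Condition on $(X_j)_{j\notin\mathcal I}$, and let $G'$ consist of the rows of $G$ outside $\mathcal I$. The block has independent rows $Y_i(X_i)$, $i\in\mathcal I$, where
$$Y_i(x)=(k_{ij}(x,X_j))_{j\notin\mathcal I}-G'JF_i(x).$$
Symmetry of the kernel and $TJ=\Pi$ give $\langle Y_i(x),u\rangle=((I-\Pi)G'^*u)_i(x)$. For a unit vector $u$, (11) then yields
$$\sum_{i\in\mathcal I}\int\langle Y_i,u\rangle^2\,dP_i\le(4D+Z)^2.\tag{14}$$

We check the hypotheses of Theorem 3 for the $Y_i$. Their Lipschitz constants are at most $1+\|G'J\|$. Their $L^2(P_i)$ norms are at most $\rho_i+\sqrt2\|G'J\|$, where
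$$\rho_i^2=\sum_{j\notin\mathcal I}\int k_{ij}(x,X_j)^2P_i(dx).$$
Each $\rho_i$ is $n^{-1/2}$-Lipschitz in the conditioned variables, and $\mathbb E\rho_i^2\le2$. Hence $\mathbb E\max_i\rho_i\le\sqrt2+(\sum_i\operatorname{Var}\rho_i)^{1/2}\le3$.

In the i.i.d. cases we must also check (2). By (10), the distance from $Y(x)$ to the span of $(1,\dots,1)-G'J\mathbf 1$ is at most $r(x)+\|G'J\|$, where
$$r(x)=\big|(k(x,X_j)-g(x))_{j\notin\mathcal I}\big|.$$
For fixed $x$, PI gives $\mathbb Er(x)^2\le1$ and $\operatorname{Var}r(x)\le1/n$. So $\chi=(n\int(r-1)_+^2\,dP)^{1/2}$ satisfies $\mathbb E\chi^2\le1$. In the general cases put $\chi=0$.

Theorem 3 now applies conditionally with
$$\rho=1+2\|G'J\|+\max_i\rho_i+\chi,$$
and $\mathbb E\rho\le C$. Together with (14), it gives
$$\mathbb E\|\mathbf N_{\mathcal I,\mathcal I^c}\|\le4D+\mathbb EZ+Cw_n\mathbb E\rho\le Cw_n.$$
This proves (13).

**Conclusion.** By (12), (13) and Markov's inequality, $\delta(\mathbf K-\mathbb E\mathbf K,T)\le Cw_n$ with probability at least $1/2$. As observed by Rudelson (see [1]),
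$$\|\mathbf K(x)-\mathbf K(x')\|_{\rm HS}^2\le L^2\sum_{i,j}(|x_i-x_i'|+|x_j-x_j'|)^2\le4nL^2|x-x'|^2.$$
So $\delta(\mathbf K-\mathbb E\mathbf K,T)$ is a $2$-Lipschitz function of the sample. The stated tail bounds follow from (3) and concentration.

It remains to bound $\|T\|$. Return to the original scale, and let $\Pi_0$ project $\mathcal H$ onto vectors of constant functions. Then $\Pi_0T\Pi_0=0$, and PI gives $\|(I-\Pi_0)T\|_{\rm HS}\le L\sigma n$. For a unit vector $f=f_0+f_1$ with $f_0=\Pi_0f$,
$$|\langle f,Tf\rangle|=|\langle f_1,T(2f_0+f_1)\rangle|\le L\sigma n\,|f_1|\sqrt{4-3|f_1|^2}\le\tfrac2{\sqrt3}L\sigma n.\qquad∎$$

## 5. Proof of Theorem 2

In the LSI cases let $\mu$ be the standard Gaussian law on $\mathbb R$. In the PI cases let $\mu$ have density $e^{-|x|}/2$, which satisfies PI(2).

### The general cases

Let $X_i=(4ni,W_i)\in\mathbb R^2$, with $W_i$ i.i.d. of law $\mu$. Let $H$ be an $n\times n$ principal submatrix of a Sylvester–Hadamard matrix of order less than $2n$. It is symmetric, has entries $\pm1$, and satisfies $\|H\|\le\sqrt{2n}$. Let $\phi$ be the metric projection of $\mathbb R$ onto $[-n,n]$, and set
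$$K\big((4ni,x),(4nj,y)\big)=H_{ij}(\phi(x)+\phi(y)).$$
This function satisfies the Lipschitz condition with $L=1$. Extend it to $\mathbb R^2\times\mathbb R^2$ by McShane's theorem and symmetrize.

Here $\mathbb E\mathbf K=0$ and $T=H\otimes(\phi\otimes1+1\otimes\phi)$. Hence $\|T\|=\|H\|\,\|\phi\|_{L^2(\mu)}\le2\sqrt n$. The norm of $\mathbf K$ is at least the norm of each row, so
$$\|\mathbf K\|\ge\sqrt n\max_i|\phi(W_i)|-\Big(\sum_j\phi(W_j)^2\Big)^{1/2}.$$
The last term is $O_{\mathbb P}(\sqrt n)$. With probability tending to one, the maximum is at least $c\sqrt{\log n}$ in the Gaussian case and at least $c\log n$ in the exponential case.

### The i.i.d. cases

Fix a small universal $\epsilon>0$. In the Gaussian case let $N=n$ and $r=\lfloor\epsilon\sqrt{\log n}\rfloor$. In the exponential case let $N=\lceil n/(\epsilon\log n)\rceil$ and $r=\lfloor4\epsilon\log n\rfloor$.

Let $X_i=(U_i,U_i')\in\mathbb R^N\times\mathbb R^N$ have independent coordinates of law $\mu$. Choose $a$ with $\mu(a,\infty)=1/N$. Define
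$$f_k(x)=\min\Big\{1,\big(x_k-\max\{a,\max_{l\ne k}x_l\}\big)_+\Big\},$$
$$K\big((x,x'),(y,y')\big)=\sum_{k=1}^N\big[f_k(x)\sin y_k'+f_k(y)\sin x_k'\big].$$
Each $f_k$ is $2$-Lipschitz, and at most one of them is nonzero at any point. Hence $L\le5$. Also $\mathbb E\mathbf K=0$.

Put $s^2=\int\sin^2x\,d\mu(x)$. The $2N$ functions $f_k(x)$ and $\sin x_k'$ are mutually orthogonal, so
$$\|T\|=ns\|f_1\|_{L^2}\le s\sqrt n\,\sqrt{n/N}.\tag{15}$$

Write $\mathbf K=\Phi\Psi^\top+\Psi\Phi^\top$, where $\Phi_{ik}=f_k(U_i)$ and $\Psi_{ik}=\sin U'_{ik}$. Denote the columns by $\Phi_k$ and $\Psi_k$.

The probability $q=\mathbb P(f_1(U_1)=1)$ satisfies $e^{-1}\mu(a+1,\infty)\le q\le1/N$. Thus $nq\ge e^{-C\sqrt{\log n}}$ in the Gaussian case, and $nq\ge e^{-2}n/N$ in the exponential case. In both cases, for small $\epsilon$ and large $n$,
$$\mathbb P(\mathrm{Bin}(n,q)=r)\ge(nq/r)^re^{-2n/N}\ge n^{-C\epsilon}\ge n^{-1/2}.$$

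The numbers of ones in the columns of $\Phi$ are multinomial counts, so they are negatively associated [13]. The probability that all of them are below $r$ is therefore at most $(1-n^{-1/2})^N$, which tends to zero.

With probability tending to one, we can thus choose $k$, depending only on $(U_i)$, with $|\Phi_k|\ge\sqrt r$. Put $u=\Phi_k/|\Phi_k|$. The columns of $\Phi$ are orthogonal, so
$$\langle\Psi_k,\mathbf Ku\rangle=|\Phi_k||\Psi_k|^2+\sum_l\langle\Psi_k,\Phi_l\rangle\langle\Psi_l,u\rangle.$$
The term $l=k$ is nonnegative. Given $(U_i)$, the other terms are orthogonal in $L^2$, and their sum has second moment at most $\sum_l|\Phi_l|^2\le n$. Also $|\Psi_k|=(1+o_{\mathbb P}(1))s\sqrt n$. Dividing by $|\Psi_k|$ and using (15),
$$\|\mathbf K\|-\|T\|\ge s\sqrt n\Big((1-o_{\mathbb P}(1))\sqrt r-\sqrt{n/N}\Big).$$
With probability tending to one, this is at least $c\sqrt n\log^{1/4}n$ in the Gaussian case and at least $c\sqrt{n\log n}$ in the exponential case. ∎
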